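\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title[A Dichotomy for Matrix Operator Systems]{A Dichotomy for Operator Subsystems and Quotients of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every operator subsystem $\cl S$ of a matrix algebra is of one of two extreme types. Either $\cl S$ and its dual $\cl S^d$ are C*-nuclear, or the universal operator system of $n$ contractions approximately factors through matrices over $\cl S^d$, for every $n$. In the second case $\cl S$ is a test object for nuclearity of C*-algebras and $\cl S^d$ is a test object for the weak expectation property.

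It follows that the lifting property, the double commutant expectation property and C*-nuclearity coincide for subsystems of matrix algebras. For quotients of matrix algebras by null subspaces the same is true with exactness in place of the lifting property, and each such quotient is either C*-nuclear or a counterexample to the Kirchberg conjecture.

We also show that Arveson's extension theorem for an inclusion $\cl S\subset M_k$ holds either with values in every von Neumann algebra or, at all matrix levels, only with values in the injective ones. The Smith Ward problem has an affirmative answer for the operators whose essential matricial ranges are those of a given matrix exactly when that matrix spans a C*-nuclear operator system.
\end{abstract}
\maketitle

The tensor theory of operator systems \cite{kptt,kptt2} has shown that deep properties of C*-algebras can be tested on very small objects. Let $\cl S_n\subset C^*(\bb F_n)$ be the span of the unit, the generators and their adjoints. Kavruk proved in \cite{Ka} that a unital C*-algebra $\cl A$ has the weak expectation property (WEP) if and only if $\cl S_2\otimes_{min}\cl A=\cl S_2\otimes_{max}\cl A$, and that the Kirchberg conjecture \cite{Ki} is equivalent to $\cl S_2\otimes_{min}\cl S_2=\cl S_2\otimes_c\cl S_2$. Statements of the same form have been obtained for other quotients of matrix algebras in \cite{pf,FKP,FKPT,Har1}. Dually, certain subsystems of matrix algebras test nuclearity \cite{Ka2}. At the other end one finds systems, such as those of chordal graphs \cite{kptt}, which are C*-nuclear and so test nothing.

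The two problems around which \cite{Ka} is built now have negative answers: the Kirchberg conjecture by \cite{MIP}, and the Smith Ward problem by Scherer \cite{Sch} (see also Harris \cite{Har2,Har3}). What remains is to understand which operator systems fail, and how badly. The Kirchberg conjecture would have implied that a finite dimensional exact operator system with the lifting property is C*-nuclear, and its failure removes that argument. The results we know of concern particular systems or particular families, such as the graph systems studied by Dor-On and Russell \cite{DR}.

\medskip

In this paper we treat all operator subsystems $\cl S\subset M_k$ at once. Their duals are the quotients of matrix algebras by null subspaces, that is, the operator systems presented by finitely many generators and one linear matrix inequality. We show that nothing lies between the two kinds of examples above.

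\begin{theorem}\label{main}
Let $\cl S$ be an operator subsystem of $M_k$. Then exactly one of the following holds:
\begin{enumerate}
\item[(T)] $\cl S$ and $\cl S^d$ are C*-nuclear.
\item[(W)] For every $n$, the inclusion $\cl S_n\hookrightarrow C^*(\bb F_n)$ is a point-norm limit of compositions of completely positive maps
$$
\cl S_n\longrightarrow M_m(\cl S^d)\longrightarrow C^*(\bb F_n).
$$
\end{enumerate}
Moreover, {\rm (T)} holds if and only if every maximal ucp map on $\cl S^d$ generates an injective von Neumann algebra.
\end{theorem}

Borrowing words from representation theory, we call $\cl S$ \textit{tame} in case (T) and \textit{wild} in case (W). Every wild system is a test object.

\begin{theorem}\label{test}
Let $\cl S\subset M_k$ be wild.
\begin{enumerate}
\item A unital C*-algebra $\cl A$ is nuclear if and only if $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$.
\item An operator system $\cl R$ has the double commutant expectation property (DCEP) if and only if $\cl S^d\otimes_{min}\cl R=\cl S^d\otimes_{c}\cl R$. In particular, a unital C*-algebra $\cl A$ has WEP if and only if $\cl S^d\otimes_{min}\cl A=\cl S^d\otimes_{max}\cl A$.
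\end{enumerate}
\end{theorem}

The system $\cl S$ is always exact and $\cl S^d$ always has the lifting property. The other properties between $min$ and $c$ turn out to be a single property.

\begin{theorem}\label{equiv}
The following are equivalent for an operator system $\cl S\subset M_k$:
\begin{enumerate}
\item $\cl S$ is C*-nuclear.
\item $\cl S^d$ is C*-nuclear.
\item $\cl S$ has the lifting property.
\item $\cl S^d$ is exact.
\item $\cl S$ has DCEP.
\item $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$ for some non-nuclear unital C*-algebra $\cl A$.
\item $\cl S^d$ has DCEP.
\item $\cl S^d\otimes_{min}\cl S^d=\cl S^d\otimes_{c}\cl S^d$.
\end{enumerate}
\end{theorem}

The failure of the Kirchberg conjecture is needed only to add (7) and (8) to this list. Theorems \ref{main} and \ref{test} and the equivalence of (1)--(6) do not depend on it.

\medskip

Section 1 collects the known results that we use. In Section 2 we show that a ucp map on $\cl S^d$ which commutes with a C*-algebra has a maximal dilation which still commutes with it. This is the only step of the proof that needs a matrix algebra, and it settles the tame case. It rests on the description of one-step dilations by a linear equation, which was used for matrix points of free spectrahedra in \cite{EHKM,EH}.

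\medskip

In Section 3 we prove that a maximal map on a finite dimensional operator system $\cl T$ can be recovered, on the whole C*-algebra that $\cl T$ generates, from matrices over $\cl T$. This is a dual form of Pisier's multiplicative domain argument \cite{Pi}.

\medskip

Section 4 contains the wild case. From a non-injective von Neumann algebra we build a completely positive map into $C^*_r(\bb F_N)$ which retains a small multiple of each generator. The lifting property moves this map to the full algebra $C^*(\bb F_N)$. There we average many generators to turn the small multiple into one that is close to $1$.

\medskip

The three theorems are deduced in Section 5. In Section 6 we apply them to the extension of completely positive maps, the Kirchberg conjecture and the Smith Ward problem, and we decide which systems of codimension one are tame. We do not obtain a list of all tame systems, nor a dichotomy for finite dimensional systems outside the present class. These problems are stated at the end.

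\section{Preliminaries}

We follow the terminology of \cite{Ka}, whose results are quoted with the numbering of the arXiv version. We write cp and ucp for completely positive and for unital completely positive. If $\varphi$ and $\psi$ have commuting ranges then $\varphi\cdot\psi$ is the map $s\otimes t\mapsto\varphi(s)\psi(t)$. The $m^{th}$ amplification of $\varphi$ is $\varphi_m$. We put $\bb B=B(\ell^2)$ and $\bb K=K(\ell^2)$. Elements of a free group are identified with unitaries of its full C*-algebra, and $|w|$ is the word length.

\subsection{Tensor Products and Duality}
The following facts can be found in \cite[Sec. 3--7]{Ka} and \cite{kptt,kptt2}.

\smallskip

\noindent (F1) If $\cl E$ is finite dimensional then $\cl E^d$ is an operator system, with any faithful state as its unit, and $\cl E^{dd}=\cl E$. The positive elements of $\cl E^d\otimes_{min}\cl R$ correspond to the cp maps $\cl E\to\cl R$.

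\smallskip

\noindent (F2) The tensor products $min$ and $max$ are associative and are functorial for cp maps, unital or not. If $\cl A$ is a unital C*-algebra then $\cl T\otimes_c\cl A=\cl T\otimes_{max}\cl A$. In general $\cl T\otimes_c\cl R\subset\cl T\otimes_{max}C^*_u(\cl R)$, where $C^*_u$ is the universal C*-algebra. A system $\cl T$ is \textit{C*-nuclear} if $\cl T\otimes_{min}\cl A=\cl T\otimes_{max}\cl A$ for all $\cl A$, equivalently, if $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$ for all $\cl R$. C*-nuclearity implies exactness, the local lifting property and DCEP.

\smallskip

\noindent (F3) For a finite dimensional $\cl T$ the following are equivalent: $\cl T$ has the lifting property; $\cl T^d$ is exact; $\cl T\otimes_{min}\bb B=\cl T\otimes_{max}\bb B$; every ucp map $\cl T\to\bb B/\bb K$ has a ucp lift; every cp map from $\cl T$ into a quotient of a unital C*-algebra has a cp lift. Subsystems of $M_k$ are exact, so their duals have the lifting property.

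\smallskip

\noindent (F4) An operator system $\cl R$ has DCEP if and only if $C^*(\bb F_2)\otimes_{min}\cl R=C^*(\bb F_2)\otimes_{max}\cl R$. For unital C*-algebras DCEP is the same as WEP. If $\cl T$ has the lifting property and $\cl R$ has DCEP then $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$.

\smallskip

Any $n$ contractions in an operator system are the images of the generators $g_1,\dots,g_n$ of $\cl S_n$ under a ucp map. We will also use the usual bijection between cp maps $\beta:M_m(\cl T)\to\cl A$ and cp maps $\check\beta:\cl T\to M_m(\cl A)$, given by
\begin{equation}\label{choi}
\check\beta(t)=\big(\beta(E_{ij}\otimes t)\big)_{i,j},\qquad \beta\big((t_{ij})\big)=\sum_{i,j}\check\beta(t_{ij})_{ij}.
\end{equation}
It shows that $M_m(\cl T)$ has the lifting property whenever $\cl T$ does.

\begin{lemma}\label{nucmaps}
Let $\cl E$ be a finite dimensional operator system and $\cl A$ a unital C*-algebra. Then $\cl E^d\otimes_{min}\cl A=\cl E^d\otimes_{max}\cl A$ if and only if, for every $m$, every cp map $\cl E\to M_m(\cl A)$ is a point-norm limit of compositions of cp maps $\cl E\to M_q\to M_m(\cl A)$.
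\end{lemma}

\begin{proof}
The positive cone of $\cl E^d\otimes_{max}M_m(\cl A)$ is the closure of the set of elements $V^*(P\otimes Q)V$ with $P\in M_q(\cl E^d)^+$, $Q\in M_l(M_m(\cl A))^+$ and $V$ scalar. Under (F1) such an element is the composition of the cp map $P:\cl E\to M_q$ with the cp map $y\mapsto V^*(y\otimes Q)V$. Conversely, a cp map $\cl E\to M_q$ is a positive element of $\cl E^d\otimes_{max}M_q$, and a cp map $M_q\to M_m(\cl A)$ carries it to a positive element of $\cl E^d\otimes_{max}M_m(\cl A)$.
\end{proof}

\subsection{Maximal Maps}
A \textit{dilation} of a ucp map $\varphi:\cl R\to B(H)$ is a ucp map $\varphi':\cl R\to B(K)$, with $K\supset H$, whose compression to $H$ is $\varphi$. We call $\varphi$ \textit{maximal} if $H$ reduces every dilation of $\varphi$.

\smallskip

\noindent (F5) Every ucp map has a maximal dilation, and direct sums of maximal maps are maximal \cite{DM}. If $\cl R$ generates a C*-algebra $\cl A$ and $\varphi$ is maximal, then $\varphi$ has a unique ucp extension to $\cl A$, and this extension is a $*$-homomorphism. (The last statement follows by applying maximality to the Stinespring dilation of an extension.)

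\subsection{Injectivity and Free Groups}$\mbox{ }$

\smallskip

\noindent (F6) A von Neumann algebra $M\subset B(H)$ is injective if and only if $M'$ is, and in this case the product map on $M\otimes M'$ is continuous for the minimal norm. A C*-algebra is nuclear if and only if all its representations generate injective von Neumann algebras. These are results of Connes, Choi--Effros and Effros--Lance; see \cite{BO}. Neither $\bb B$ \cite{Wa} nor $C^*(\bb F_2)$ is nuclear.

\smallskip

\noindent (F7) If $P$ is a finite von Neumann algebra which is not injective, then there are a non-zero central projection $z$ and unitaries $v_1,\dots,v_p$ of $zP$ with $\|\sum v_i\otimes\bar v_i\|_{min}<p$ \cite[Lem. 2.2]{Ha2}.

\smallskip

\noindent (F8) For every von Neumann algebra $M$ there are a semifinite von Neumann algebra $N$ and a continuous action $\vartheta$ of $\bb R$ on $N$ with $N\rtimes_\vartheta\bb R\cong M\bar\otimes B(L^2(\bb R))$ \cite{Ta}. If $N$ is injective then so is the crossed product, and hence so is $M$.

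\smallskip

\noindent (F9) For $0<r<1$ the function $w\mapsto r^{|w|}$ is positive definite on $\bb F_N$. If $f$ is supported on the words of length $\ell$ then $\|\lambda(f)\|\leq(\ell+1)\|f\|_2$, where $\lambda$ is the left regular representation \cite{Ha1}.

\section{Maximal Dilations on Quotients of Matrix Algebras}

In this section $\cl S\subset M_k$ is an operator system and $\cl T=\cl S^d$, with the normalized trace $\tr$ as its unit. By (F1) the ucp maps $\varphi:\cl T\to B(H)$ correspond, through $\varphi(f)=(f\otimes id)(X)$, to the elements
$$
X\in\cl S\otimes B(H)\quad\mbox{with}\quad X\geq0\quad\mbox{and}\quad(\tr\otimes id)(X)=1 .
$$
We put $\cl S_0=\{s\in\cl S:\tr(s)=0\}$.

A map which commutes with a C*-algebra could conceivably have non-trivial dilations, none of which respects the commutation. For $\cl T$ this does not happen.

\begin{theorem}\label{dilation}
Let $\cl B$ be a unital C*-algebra and $\sigma:\cl B\to B(H)$ a unital $*$-homomorphism. Let $\varphi:\cl T\to\sigma(\cl B)'$ be a ucp map. If $\varphi\cdot\sigma$ is maximal on $\cl T\otimes_{max}\cl B$ then $\varphi$ is maximal on $\cl T$.
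\end{theorem}

\begin{proof}
Put $M=\sigma(\cl B)'$ and let $X\in\cl S\otimes M$ correspond to $\varphi$. Suppose that $\varphi$ is not maximal. Compressing a dilation which is not reduced by $H$, we find such a dilation on $H\oplus\bb C$. It corresponds to a positive element
$$
\begin{pmatrix}X&b\\ b^*&c\end{pmatrix},\qquad 0\neq b\in\cl S\otimes H,\quad c\in\cl S .
$$
Here $M_k\otimes H$ is viewed as the space of operators $\bb C^k\to\bb C^k\otimes H$. Since the dilation is unital, $b\in\cl S_0\otimes H$. Positivity gives $bb^*\leq\|c\|X$, so $b=X^{1/2}\eta$ for some $\eta\in M_k\otimes H$.

We now replace the vector $\eta$ by an element of $M_k\otimes M$. Give $M_k$ the Hilbert--Schmidt inner product. Left multiplication by $X^{1/2}$ on the Hilbert space $M_k\otimes H$ is an operator $L$ in the von Neumann algebra $B(M_k)\otimes M$. Let $Q\in B(M_k)$ be the projection onto the orthogonal complement of $\cl S_0$, and let $p$ be the projection onto the kernel of $(Q\otimes1)L$. Then $p\in B(M_k)\otimes M$. As $p\eta=\eta$ and $L\eta=b\neq0$, we have $Lp\neq0$. Choose $y\in M_k$ such that $\zeta\mapsto Lp(y\otimes\zeta)$ is not zero on $H$, and write
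$$
p(y\otimes\zeta)=\sum_{i,j}E_{ij}\otimes Y_{ij}\zeta\qquad(\zeta\in H).
$$
Then $Y=(Y_{ij})$ belongs to $M_k\otimes M$, and after scaling $y$ it is a contraction. The element $Z=X^{1/2}Y$ satisfies $\sum E_{ij}\otimes Z_{ij}\zeta=Lp(y\otimes\zeta)\in\cl S_0\otimes H$ for every $\zeta$. Thus $0\neq Z\in\cl S_0\otimes M$.

Since $ZZ^*\leq X$, the element
$$
\begin{pmatrix}X&Z\\ Z^*&1\end{pmatrix}\in\cl S\otimes M_2(M)
$$
is positive, and its image under $\tr\otimes id$ is the identity. It defines a ucp map $\varphi':\cl T\to M_2(M)$ which dilates $\varphi$ and is not reduced by the first copy of $H$. The range of $\varphi'$ commutes with $\sigma\oplus\sigma$. So $\varphi'\cdot(\sigma\oplus\sigma)$ is a ucp map on $\cl T\otimes_{max}\cl B$, and it is a dilation of $\varphi\cdot\sigma$ which is not reduced by $H$. This is a contradiction.
\end{proof}

\begin{corollary}\label{tame}
Suppose that every maximal ucp map on $\cl T$ generates an injective von Neumann algebra. Then $\cl T$ and $\cl S$ are C*-nuclear.
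\end{corollary}

\begin{proof}
Let $\cl B$ be a unital C*-algebra. Take a unital complete order embedding of $\cl T\otimes_{max}\cl B$ into the operators on a Hilbert space, and let $\Phi$ be a maximal dilation of it. Then $\Phi$ is again a complete order embedding. By (F2) the system $\cl T\otimes_{max}\cl B$ is a generating subsystem of $C^*_u(\cl T)\otimes_{max}\cl B$. By (F5), $\Phi$ is therefore the restriction of a representation $\pi\cdot\sigma$ of this C*-algebra. Theorem \ref{dilation} shows that $\pi|_{\cl T}$ is maximal, so $\pi(\cl T)''$ is injective. By (F6), $\Phi$ is cp on $\cl T\otimes_{min}\cl B$. Hence $\cl T\otimes_{min}\cl B=\cl T\otimes_{max}\cl B$.

Now let $\varphi:\cl S\to B(H)$ and $\psi:\cl R\to B(H)$ be ucp maps with commuting ranges. By Lemma \ref{nucmaps} and the first part, $\varphi$ is a limit of compositions of cp maps $\cl S\to M_q\to\psi(\cl R)'$. For each such composition $\varphi'$ the map $\varphi'\cdot\psi$ is cp on $\cl S\otimes_{min}\cl R$, because $M_q\otimes_{min}\cl R=M_q\otimes_{max}\cl R$. The same then holds for $\varphi\cdot\psi$. Thus $\cl S\otimes_{min}\cl R=\cl S\otimes_c\cl R$.
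\end{proof}

\section{Factorization through an Operator System}

In this section and the next, $\cl T$ is an arbitrary finite dimensional operator system.

\begin{definition}
A map $\theta:\cl E\to\cl R$ between operator systems \textit{factors through} $\cl T$ if $\theta=\beta\circ\alpha$ for some $m$ and some cp maps $\alpha:\cl E\to M_m(\cl T)$ and $\beta:M_m(\cl T)\to\cl R$. We say that $\cl T$ is \textit{universal} if, for every $n$, the inclusion $\cl S_n\hookrightarrow C^*(\bb F_n)$ is a point-norm limit of maps that factor through $\cl T$.
\end{definition}

The maps $\alpha$ and $\beta$ are not assumed to be unital, and no bound is imposed on their norms. The class of maps that factor through $\cl T$ is stable under amplification and under composition with cp maps on either side. Condition (W) says that $\cl S^d$ is universal.

\begin{proposition}\label{linear}
Let $\cl A=C^*_u(\cl T)$ and let $\pi:\cl A\to B(H)$ be a unital $*$-homomorphism whose restriction to $\cl T$ is maximal. Put $M=\pi(\cl A)''$. For every finite dimensional operator subsystem $\cl E\subset\cl A$, the map $\pi|_{\cl E}:\cl E\to M$ is a point-weak* limit of maps $\cl E\to M$ that factor through $\cl T$.
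\end{proposition}

\begin{proof}
Replacing $\pi$ by an infinite multiple, we may assume that every positive normal functional on $M$ is a vector functional. Let $C$ be the set of all maps
$$
x\mapsto V^*\pi_m(\alpha(x))V,\qquad \alpha:\cl E\to M_m(\cl T)\mbox{ cp},\quad V\in M_{m,1}(M).
$$
These maps factor through $\cl T$, and by taking direct sums we see that $C$ is a convex cone. Fix a selfadjoint basis $x_1,\dots,x_p$ of $\cl E$, with dual basis $\delta_1,\dots,\delta_p$.

Suppose that $\pi|_{\cl E}$ is not in the point-weak* closure of $C$. By the Hahn--Banach theorem there are hermitian normal functionals $\omega_1,\dots,\omega_p$ on $M$ such that
$$
\sum_i\omega_i(\theta(x_i))\geq0\quad(\theta\in C),\qquad\qquad\sum_i\omega_i(\pi(x_i))<0 .
$$
Choose $\xi\in H$ whose vector functional dominates $\pm\omega_i$ for all $i$. There are selfadjoint $y_i\in M'$, supported on $\overline{M\xi}$, with $\omega_i(x)=\langle xy_i\xi,\xi\rangle$. Define $\psi:\cl E^d\to M'$ by $\psi(\delta_i)=y_i$.

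We claim that $\pi\cdot\psi$ is cp on $\cl T\otimes_{min}\cl E^d$. By (F1), a positive element of $M_m(\cl T\otimes_{min}\cl E^d)$ has the form $\sum\alpha(x_i)\otimes\delta_i$ with $\alpha:\cl E\to M_m(\cl T)$ cp. Its image is $D=\sum\pi_m(\alpha(x_i))(1_m\otimes y_i)$. For $V\in M_{m,1}(M)$ we have
$$
\langle DV\xi,V\xi\rangle=\sum_i\omega_i\big(V^*\pi_m(\alpha(x_i))V\big)\geq0 .
$$
The vectors $V\xi$ are dense in $(\overline{M\xi})^m$, and $D$ vanishes on the orthogonal complement of this space. So $D\geq0$, as claimed.

Add to $\psi$ the map $\varepsilon f(\cdot)1$, where $f$ is a state on $\cl E^d$ and $\varepsilon>0$ is small. Then $\pi\cdot\psi$ is still cp, the operator $c=\psi(1)\in M'$ is invertible, and we still have
\begin{equation}\label{negative}
\Big\langle\sum_i\pi(x_i)\psi(\delta_i)\xi,\xi\Big\rangle<0 .
\end{equation}
Put $\psi'=c^{-1/2}\psi(\cdot)c^{-1/2}$. Embed $\cl E^d$ in a unital C*-algebra $\cl B$, and extend the ucp map $\pi\cdot\psi'$ to a ucp map $\Theta:\cl A\otimes_{min}\cl B\to B(H)$ by Arveson's theorem \cite{Ar1}. By (F5), $\Theta(a\otimes1)=\pi(a)$ for all $a\in\cl A$. So $\cl A\otimes1$ lies in the multiplicative domain of $\Theta$, and $\Theta(a\otimes\delta_i)=\pi(a)\psi'(\delta_i)$. The element $\sum x_i\otimes\delta_i$ corresponds to the identity of $\cl E$, so it is positive in $\cl E\otimes_{min}\cl E^d$. Hence $\sum\pi(x_i)\psi'(\delta_i)\geq0$. Evaluating at $c^{1/2}\xi$ contradicts \eqref{negative}.
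\end{proof}

Next we pass from a non-injective von Neumann algebra of arbitrary type to a finite one.

\begin{lemma}\label{finite}
Suppose that some maximal ucp map on $\cl T$ generates a non-injective von Neumann algebra. Then there is a von Neumann algebra $P$ with a faithful normal tracial state such that:
\begin{enumerate}
\item For every $\rho>0$ there are $m\geq1$ and unitaries $b_1,\dots,b_m\in P$ with $\|\sum b_l\otimes\bar b_l\|_{min}\leq\rho m$.
\item If $a:C^*(\bb F_N)\to P$ is a unital $*$-homomorphism and $\cl E\subset C^*(\bb F_N)$ is a finite dimensional operator subsystem, then $a|_{\cl E}$ is a point-weak* limit of maps $\cl E\to P$ that factor through $\cl T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$, $\cl A$ and $M$ be as in Proposition \ref{linear}, with $M$ not injective. By (F8) we may write
$$
\widetilde M:=M\bar\otimes B(L^2(\bb R))=N_0\rtimes_\vartheta\bb R\subset N_0\bar\otimes B(L^2(\bb R)),
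$$
where $N_0$ is semifinite and not injective. Let $\iota:N_0\to\widetilde M$ be the canonical embedding. Slicing the last tensor product by the unit vector $\delta^{-1/2}1_{[0,\delta]}$ gives normal ucp maps $\Psi_\delta:\widetilde M\to N_0$ with
$$
\Psi_\delta(\iota(x))=\frac1\delta\int_0^\delta\vartheta_{-t}(x)\,dt\longrightarrow x\qquad(\delta\to0)
$$
in the weak* topology.

Fix a faithful normal semifinite trace on $N_0$. The projections $e$ of finite trace increase to $1$. If all the corners $eN_0e$ were injective, a cluster point of conditional expectations onto them would be a conditional expectation onto $N_0$. So some corner is not injective. Cutting it down by the central projection of (F7), we obtain a projection $e$ of finite trace such that $P=eN_0e$ contains unitaries $v_1,\dots,v_p$ with $\|\sum v_i\otimes\bar v_i\|=\kappa p$ and $\kappa<1$. The $m=p^L$ products of $L$ of these unitaries satisfy (1) as soon as $\kappa^L\leq\rho$.

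To prove (2), define $\tilde a:C^*(\bb F_N)\to\widetilde M$ by $\tilde a(g_j)=\iota(a(g_j)+1-e)$, and write $\tilde a(g_j)=\exp(ih_j)$ with $h_j$ selfadjoint. Fix an orthonormal basis of $L^2(\bb R)$, so that the corners $\pi_l(M_l(\cl A))$ increase to a weakly dense $*$-subalgebra of $\widetilde M$. By Kaplansky's density theorem there are selfadjoint elements $h_{j,\nu}\in M_{l(\nu)}(\cl A)$, with $l(\nu)\to\infty$, whose images are bounded and converge strongly to $h_j$. Let
$$
a_\nu:C^*(\bb F_N)\to M_{l(\nu)}(\cl A),\qquad g_j\mapsto\exp(ih_{j,\nu}).
$$
Then $\pi_{l(\nu)}\circ a_\nu\to\tilde a$ in the point-strong topology. Each $a_\nu(\cl E)$ is contained in $M_{l(\nu)}(\cl E')$ for some finite dimensional operator system $\cl E'\subset\cl A$. By Proposition \ref{linear}, each map $\pi_{l(\nu)}\circ a_\nu|_{\cl E}$, and hence also $\tilde a|_{\cl E}$, lies in the point-weak* closure of the maps $\cl E\to\widetilde M$ that factor through $\cl T$. The maps $x\mapsto e\Psi_\delta(x)e$ are normal and cp, and $e\Psi_\delta(\tilde a(\cdot))e\to a$. This proves (2).
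\end{proof}

\section{From Non-injectivity to Free Unitaries}

The goal of this section is the following result.

\begin{theorem}\label{universal}
Let $\cl T$ be a finite dimensional operator system with the lifting property. If some maximal ucp map on $\cl T$ generates a non-injective von Neumann algebra then $\cl T$ is universal.
\end{theorem}

We need three lemmas on free groups. The canonical trace of $C^*(\bb F_N)$ is denoted by $\tau_0$.

\begin{lemma}\label{coupling}
Let $P$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $a:C^*(\bb F_N)\to P$ be a unital $*$-homomorphism. Put
$$
D=\sum_{|s|=1}a(s)\otimes\overline{a(s)}\in P\otimes_{min}\bar P .
$$
If $0<r<1$ and $r^2\|D\|<1$, then
$$
\Phi(x)=\sum_{w\in\bb F_N}r^{|w|}\,\tau\big(x\,a(w)^*\big)\,\lambda(w)
$$
defines a cp map $\Phi:P\to C^*_r(\bb F_N)$.
\end{lemma}

\begin{proof}
Let $P$ act on $L^2(P)$. For $x\in P$ and any $w$ we have
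$$
|\tau(xa(w)^*)|^2=\big\langle x\otimes\bar x,\;(a(w)\otimes\overline{a(w)})(1\otimes\bar1)\big\rangle .
$$
These numbers are non-negative. So their sum over the reduced words of length $\ell$ is at most their sum over all strings of $\ell$ letters, which gives
$$
\sum_{|w|=\ell}|\tau(xa(w)^*)|^2\leq\big\langle x\otimes\bar x,\;D^\ell(1\otimes\bar1)\big\rangle\leq\|D\|^\ell\|x\|_2^2 .
$$
By (F9) the terms of length $\ell$ in $\Phi(x)$ add up to an operator of norm at most $(\ell+1)(r^2\|D\|)^{\ell/2}\|x\|_2$. Thus the series, summed by length, converges in norm.

For $x_1,\dots,x_q\in P$ and $w_1,\dots,w_q\in\bb F_N$ we have
$$
\big\langle\Phi(x_i^*x_j)\delta_{w_j},\delta_{w_i}\big\rangle=r^{|w_iw_j^{-1}|}\;\tau\big((x_ia(w_i))^*\,x_ja(w_j)\big).
$$
By (F9) this matrix is the Schur product of two positive matrices, so it is positive. As repetitions are allowed among the $x_i$, it follows that $\sum\langle\Phi(x_i^*x_j)\zeta_j,\zeta_i\rangle\geq0$ for all finitely supported vectors $\zeta_i$. Hence $\Phi$ is cp.
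\end{proof}

\begin{lemma}\label{diagonal}
Let $\cl E\subset C^*(\bb F_N)$ be the span of the words of length at most $L$, and suppose that $\theta:\cl E\to C^*(\bb F_N)$ factors through $\cl T$. Then the linear map given by
$$
w\mapsto\tau_0\big(\theta(w)w^{-1}\big)\,w\qquad(|w|\leq L)
$$
is a point-norm limit of maps $\cl E\to C^*(\bb F_N)$ that factor through $\cl T$.
\end{lemma}

\begin{proof}
Let $G$ be a normal subgroup of finite index $q$, and let $b:\bb F_N\to M_q$ be the permutation representation on $\bb F_N/G$. Consider the $*$-homomorphism
$$
\Delta:C^*(\bb F_N)\to C^*(\bb F_N)\otimes M_q,\qquad w\mapsto w\otimes b(w).
$$
It maps $\cl E$ into $\cl E\otimes M_q$. Let $\omega$ be the state $y'\otimes y\mapsto\tr((y')^ty)$ on $M_q\otimes M_q$, that is, the vector state of $q^{-1/2}\sum e_i\otimes e_i$. Then $\Theta=(id\otimes\omega)\circ(\Delta\otimes id)$ is a ucp map from $C^*(\bb F_N)\otimes M_q$ to $C^*(\bb F_N)$, and
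$$
\Theta(v\otimes b(w))=\begin{cases}v&\mbox{if }v\in wG,\\0&\mbox{otherwise.}\end{cases}
$$
The map $\Theta\circ(\theta\otimes id)\circ\Delta|_{\cl E}$ factors through $\cl T$ and sends $w$ to $\Theta(\theta(w)\otimes b(w))$.

Since $\bb F_N$ is residually finite, we can let $G$ run through a decreasing sequence with trivial intersection. The contractions $x\mapsto\Theta(x\otimes b(w))$ then converge to $x\mapsto\tau_0(xw^{-1})w$ on the group algebra, and so in the point-norm topology on $C^*(\bb F_N)$. Take $x=\theta(w)$.
\end{proof}

The last lemma says that many weak copies of a generator determine it almost exactly. Let $N=nm$, and label the generators of $\bb F_N$ as $s_{j,l}$ with $1\leq j\leq n$ and $1\leq l\leq m$. Let
$$
u:C^*(\bb F_N)\to C^*(\bb F_n),\qquad u(s_{j,l})=g_j,
$$
be the natural $*$-homomorphism. For $0<r<1$ let $\phi_r$ be the state of $C^*(\bb F_N)$ with $\phi_r(w)=r^{|w|}$.

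\begin{lemma}\label{decode}
For each $j$ there is a contraction $p_j\in C^*(\bb F_N)$ which is a finite linear combination of words $w$ with $u(w)=g_j$, and which satisfies
$$
|1-\phi_r(p_j)|<\frac{2}{r\sqrt m}\,.
$$
\end{lemma}

\begin{proof}
Put $\delta=1/(r\sqrt m)$ and $h=\frac1{rm}\sum_ls_{j,l}$. Let $\xi$ be the cyclic vector in the GNS representation of $\phi_r$. Since $\phi_r(h)=1$,
$$
\|h\xi-\xi\|^2=\frac{m+m(m-1)r^2}{r^2m^2}-1\leq\delta^2,
$$
and in the same way $\|h^*\xi-\xi\|\leq\delta$. So the selfadjoint element $B=\left(\begin{smallmatrix}0&h\\h^*&0\end{smallmatrix}\right)$ and the unit vector $\eta=2^{-1/2}(\xi,\xi)$ satisfy $\|B\eta-\eta\|\leq\delta$.

Let $f(t)=2t/(1+t^2)$. Then $|f|\leq1$ and $1-f(t)\leq(1-t)^2$ on $\bb R$. We have $f(B)=\left(\begin{smallmatrix}0&p\\p^*&0\end{smallmatrix}\right)$ with $p=2h(1+h^*h)^{-1}$. Therefore $p$ is a contraction and
$$
1-{\rm Re}\,\phi_r(p)=\langle(1-f(B))\eta,\eta\rangle\leq\delta^2 .
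$$
Since $|\phi_r(p)|\leq1$, this gives $|1-\phi_r(p)|\leq\sqrt2\,\delta$. Finally, $p$ is a norm limit of linear combinations of the elements $h(h^*h)^i$, and these involve only words $w$ with $u(w)=g_j$. We take for $p_j$ a close approximation of this form, scaled to be a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Fix $n$ and $0<\varepsilon<1$, and put $\rho=\varepsilon^2/(16n)$. Let $(P,\tau)$ and $b_1,\dots,b_m$ be given by Lemma \ref{finite} for this $\rho$. Note that $\rho m\geq\|\sum b_l\otimes\bar b_l\|\geq1$. With $N=nm$, define $a:C^*(\bb F_N)\to P$ by $a(s_{j,l})=b_l$. The operator $D$ of Lemma \ref{coupling} has norm at most $2nm\rho$. Put
$$
r=(4nm\rho)^{-1/2}.
$$
Then
$$
r<1,\qquad r^2\|D\|\leq\tfrac12,\qquad \frac2{r\sqrt m}=\varepsilon .
$$
Let $\Phi:P\to C^*_r(\bb F_N)$ be the cp map of Lemma \ref{coupling} and let $p_1,\dots,p_n$ be the contractions of Lemma \ref{decode}. Choose $L$ so that all the $p_j$ lie in the span $\cl E$ of the words of length at most $L$.

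We claim that the map
$$
\mu:\cl E\to C^*(\bb F_N),\qquad w\mapsto r^{|w|}w,
$$
is a point-norm limit of maps that factor through $\cl T$. Let $\varepsilon'>0$. By Lemma \ref{finite}(2) there are cp maps $\alpha:\cl E\to M_q(\cl T)$ and $\beta:M_q(\cl T)\to P$ such that
$$
\big|\tau\big(\beta(\alpha(w))\,a(w)^*\big)-1\big|<\varepsilon'\qquad(|w|\leq L).
$$
Since $M_q(\cl T)$ has the lifting property, the cp map $\Phi\circ\beta$ lifts to a cp map $\tilde\beta:M_q(\cl T)\to C^*(\bb F_N)$. The map $\theta=\tilde\beta\circ\alpha$ factors through $\cl T$. The trace $\tau_0$ is defined on $C^*_r(\bb F_N)$, so the formula for $\Phi$ gives
$$
\tau_0\big(\theta(w)w^{-1}\big)=r^{|w|}\,\tau\big(\beta(\alpha(w))\,a(w)^*\big).
$$
This number is within $\varepsilon'$ of $r^{|w|}$. The claim now follows from Lemma \ref{diagonal}.

Let $\gamma:\cl S_n\to\cl E$ be the ucp map with $\gamma(g_j)=p_j$. By the claim, $u\circ\mu\circ\gamma:\cl S_n\to C^*(\bb F_n)$ is a point-norm limit of maps that factor through $\cl T$. It is unital, and since all the words in $p_j$ are sent to $g_j$ by $u$,
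$$
u(\mu(\gamma(g_j)))=\phi_r(p_j)\,g_j,\qquad|1-\phi_r(p_j)|<\varepsilon .
$$
As $\varepsilon$ was arbitrary, $\cl T$ is universal.
\end{proof}

\section{Test Systems for Nuclearity and WEP}

We first show that a universal system inherits the testing properties of the systems $\cl S_n$. Both parts end with the multiplicative domain argument used for particular systems in \cite{Pi,Ka,Ka2}.

\begin{proposition}\label{detect}
Let $\cl T$ be a universal finite dimensional operator system.
\begin{enumerate}
\item If $\cl A$ is a unital C*-algebra and $\cl T^d\otimes_{min}\cl A=\cl T^d\otimes_{max}\cl A$, then $\cl A$ is nuclear.
\item If $\cl R$ is an operator system and $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$, then $\cl R$ has DCEP.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{nucmaps} and \eqref{choi}, every cp map $M_m(\cl T)\to\cl A$ is a point-norm limit of cp maps that pass through matrix algebras. Let $F=\{u_1,\dots,u_n\}$ be a finite set of unitaries in $\cl A$. The ucp map $\gamma:\cl S_n\to\cl A$ with $\gamma(g_j)=u_j$ extends to $C^*(\bb F_n)$, so by universality it is a limit of maps that factor through $\cl T$. Hence $\gamma$ is a limit of compositions of cp maps $\cl S_n\to M_q\to\cl A$.

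Let $\pi:\cl A\to B(H)$ be a unital representation and $M=\pi(\cl A)''$. As in the proof of Corollary \ref{tame}, the map $(\pi\circ\gamma)\cdot id$ is ucp on $\cl S_n\otimes_{min}M'$. Extend it to a ucp map $\Theta:C^*(\bb F_n)\otimes_{min}B(H)\to B(H)$. The unitaries $g_j\otimes1$ are sent to unitaries, so they lie in the multiplicative domain of $\Theta$. Therefore $E_F(y)=\Theta(1\otimes y)$ is a ucp map from $B(H)$ into $\pi(F)'$ which fixes $M'$. A point-weak* cluster point of the net $(E_F)$ is a conditional expectation onto $M'$. By (F6), $M$ is injective for every $\pi$ and $\cl A$ is nuclear.

(2) Put $\cl B=C^*_u(\cl R)$. If $\alpha:\cl S_2\to M_m(\cl T)$ and $\beta:M_m(\cl T)\to C^*(\bb F_2)$ are cp, then by (F2) and the hypothesis so is the composition
$$
\cl S_2\otimes_{min}\cl R\xrightarrow{\alpha\otimes id}M_m(\cl T\otimes_{min}\cl R)\subset M_m(\cl T)\otimes_{max}\cl B\xrightarrow{\beta\otimes id}C^*(\bb F_2)\otimes_{max}\cl B .
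$$
By universality, the natural map $\cl S_2\otimes_{min}\cl R\to C^*(\bb F_2)\otimes_{max}\cl B$ is ucp. Represent the last algebra faithfully on a Hilbert space $H$, and extend this map to a ucp map $\Theta:C^*(\bb F_2)\otimes_{min}\cl B\to B(H)$. Again the unitaries $g_j\otimes1$ lie in the multiplicative domain, so $\Theta$ is the natural map on all of $C^*(\bb F_2)\otimes\cl R$. By (F2) we obtain $C^*(\bb F_2)\otimes_{min}\cl R=C^*(\bb F_2)\otimes_{max}\cl R$, and (F4) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If every maximal ucp map on $\cl S^d$ generates an injective von Neumann algebra, then (T) holds by Corollary \ref{tame}. Otherwise (W) holds by Theorem \ref{universal}, since $\cl S^d$ has the lifting property. If both held, Proposition \ref{detect}(1) would show that every unital C*-algebra is nuclear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
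One direction of each statement is Proposition \ref{detect} with $\cl T=\cl S^d$. The converse in (1) holds because nuclear C*-algebras are $(min,max)$-nuclear \cite[Sec. 4]{Ka}. The converse in (2) follows from (F3) and (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
If $\cl S$ is tame then all eight conditions hold by (F2). Suppose that $\cl S$ is wild. Then (6) fails by Theorem \ref{test}. Conditions (1) and (3) imply (6) with $\cl A=\bb B$, and (5) implies (6) with $\cl A=C^*(\bb F_2)$. Also (2) implies (4), which is equivalent to (3). So (1)--(6) all fail.

By Theorem \ref{test}(2), condition (8) implies (7). If (7) holds then $\cl S^d\otimes_{min}C^*(\bb F_2)=\cl S^d\otimes_{max}C^*(\bb F_2)$ by (F4), and a second application of Theorem \ref{test}(2) shows that $C^*(\bb F_2)$ has WEP. This is the Kirchberg conjecture \cite{Ki}, which is false \cite{MIP}.
\end{proof}

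\section{Applications}

\subsection{Extensions of Completely Positive Maps}
By Arveson's theorem, a cp map from $\cl S\subset M_k$ into an injective von Neumann algebra extends to $M_k$. For other targets there is a zero-one law.

\begin{corollary}
Let $\cl S\subset M_k$ be an operator system and $M$ a von Neumann algebra. The following are equivalent:
\begin{enumerate}
\item For every $m$, every cp map $\cl S\to M_m(M)$ extends to a cp map $M_k\to M_m(M)$.
\item $\cl S$ is tame or $M$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
A composition of cp maps $\cl S\to M_q\to M_m(M)$ extends to $M_k$. By weak* compactness so does a point-norm limit of such compositions, since the norm of an extension is the norm of its value at $1$. Conversely, an extendable map passes through $M_k$. Hence by Lemma \ref{nucmaps}, (1) is equivalent to $\cl S^d\otimes_{min}M=\cl S^d\otimes_{max}M$. This holds when $\cl S$ is tame. When $\cl S$ is wild it holds if and only if $M$ has WEP, which for a von Neumann algebra means injectivity.
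\end{proof}

\subsection{The Kirchberg Conjecture}
The conjecture asserts that the minimal and the commuting tensor products agree for one particular pair of quotients of matrix algebras. We can now describe all such pairs for which they agree.

\begin{corollary}
Let $\cl T$ be the dual of an operator subsystem of a matrix algebra. Let $\cl R$ be an operator subsystem of a matrix algebra or the dual of one. Then $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$ if and only if $\cl T$ or $\cl R$ is C*-nuclear.
\end{corollary}

\begin{proof}
The condition is sufficient by (F2). If the tensor products agree and $\cl T$ is not C*-nuclear, then $\cl R$ has DCEP by Theorem \ref{test}. By Theorem \ref{equiv}, $\cl R$ is C*-nuclear.
\end{proof}

\subsection{The Smith Ward Problem}
Let $w_n(x)$ be the set of images of an element $x$ under ucp maps into $M_n$. There is a ucp map from $span\{1,x,x^*\}$ which sends $x$ to $y$ if and only if $w_n(y)\subset w_n(x)$ for all $n$ \cite{Ar2}. We write $\dot x$ for the image of $x\in\bb B$ in $\bb B/\bb K$. Smith and Ward \cite{SW} asked for a compact $K$ such that $w_n(x+K)=w_n(\dot x)$ for all $n$. In \cite[Sec. 11]{Ka} the Kirchberg conjecture was needed to pass from an affirmative answer to C*-nuclearity. For matrices no such hypothesis is required.

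\begin{corollary}
Let $a\in M_k$ and $\cl S=span\{1,a,a^*\}$. The following are equivalent:
\begin{enumerate}
\item Whenever $x\in\bb B$ satisfies $w_n(\dot x)=w_n(a)$ for all $n$, there is $K\in\bb K$ with $w_n(x+K)=w_n(\dot x)$ for all $n$.
\item $\cl S$ is C*-nuclear.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2) and let $x$ be as in (1). The ucp map $a\mapsto\dot x$ has a ucp lift $a\mapsto x+K$. Then $w_n(x+K)\subset w_n(a)=w_n(\dot x)\subset w_n(x+K)$.

If (2) fails then, by Theorem \ref{equiv} and (F3), some ucp map $\varphi:\cl S\to\bb B/\bb K$ has no ucp lift. Choose $y$ with $\dot y=\varphi(a)$ and put $x=y\oplus(a\otimes1_{\ell^2})$. The map $a\mapsto\dot x$ is a unital complete order embedding, so $w_n(\dot x)=w_n(a)$ for all $n$. If $K$ were as in (1), then $a\mapsto x+K$ would define a ucp map, and its compression to the first summand would lift $\varphi$.
\end{proof}

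\subsection{Systems of Codimension One}
Theorems \ref{main} and \ref{equiv} reduce the proof of tameness to a computation in $\bb B$, and the proof of wildness to exhibiting one maximal map. We illustrate both.

\begin{proposition}
Let $J\in M_k$ be a non-zero selfadjoint matrix of trace zero with $p$ positive and $q$ negative eigenvalues, counted with multiplicity. Then $\cl S=\{x\in M_k:\tr(Jx)=0\}$ is tame if and only if $\min(p,q)=1$.
\end{proposition}

\begin{proof}
We may assume that $J$ is diagonal, so that $\cl S=\{x:\sum\lambda_ix_{ii}=0\}$.

Suppose that $\min(p,q)=1$. Changing the sign of $J$ and the order of the basis, let $\lambda_1,\dots,\lambda_p>0$ and $\lambda_k<0$, the remaining $z$ eigenvalues being zero. We verify condition (6) of Theorem \ref{equiv} with $\cl A=\bb B$. As $M_m(\bb B)\cong\bb B$, it is enough to show that a positive $X\in\cl S\otimes_{min}\bb B$ is positive in $\cl S\otimes_{max}\bb B$.

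Write $X_{ij}=G_i^*G_j$, where the $G_i\in\bb B$ have their ranges in a closed subspace of infinite codimension. The equation defining $\cl S$ says that
$$
|\lambda_k|^{1/2}G_k\zeta\mapsto(\lambda_i^{1/2}G_i\zeta)_{i\leq p}
$$
is isometric. Extend it to a unitary $\zeta\mapsto(s_1^*\zeta,\dots,s_p^*\zeta)$ from $\ell^2$ onto $(\ell^2)^p$. The $s_i$ generate a Cuntz algebra, or an abelian algebra if $p=1$, so $\cl O=C^*(s_1,\dots,s_p)$ is nuclear \cite{Cu}. Let $W$ be the column with entries $G_k,G_{p+1},\dots,G_{p+z}$. Then $G_i=R_iW$ for rows $R_i\in M_{1,z+1}(\cl O)$, namely
$$
R_k=(1,0,\dots,0),\qquad R_i=(|\lambda_k|/\lambda_i)^{1/2}(s_i^*,0,\dots,0)\quad(i\leq p),
$$
and the other coordinate rows for the zero eigenvalues. Since $\sum s_is_i^*=1$ we have $\sum\lambda_iR_i^*R_i=0$. So $(R_i^*R_j)$ is a positive element of $\cl S\otimes_{min}M_{z+1}(\cl O)=\cl S\otimes_{max}M_{z+1}(\cl O)$. Applying the cp map $y\mapsto W^*yW$ in the second factor shows that $X$ is positive in $\cl S\otimes_{max}\bb B$.

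Now suppose that $\lambda_1,\lambda_2>0>\lambda_3,\lambda_4$, and put
$$
\cl S'=\{y\in M_4:y_{11}+y_{22}=y_{33}+y_{44}\}.
$$
The cp map $y\mapsto(|\lambda_i\lambda_j|^{-1/2}y_{ij})\oplus0$ from $\cl S'$ to $\cl S$ has the cp left inverse
$$
x\mapsto\big(|\lambda_i\lambda_j|^{1/2}x_{ij}\big)_{i,j\leq4}+\sum_{i>4,\ \lambda_i>0}\lambda_ix_{ii}E_{11}+\sum_{i>4,\ \lambda_i<0}|\lambda_i|x_{ii}E_{33}.
$$
By (F2), if $\cl S$ were C*-nuclear then $\cl S'$ would be too. So it is enough to show that $\cl S'$ is wild.

Let $v=\lambda(g_1)$ and $w=\lambda(g_2)$ act on $\ell^2(\bb F_2)$, and let $H=\ell^2(\bb F_2)^2$. Consider the coisometries from $H$ onto $\ell^2(\bb F_2)$ given by
$$
R_1=(1,0),\quad R_2=(0,1),\quad R_3=2^{-1/2}(1,v),\quad R_4=2^{-1/2}(w,-wv).
$$
They satisfy $R_1^*R_1+R_2^*R_2=R_3^*R_3+R_4^*R_4=1$. So $X=(2R_i^*R_j)$ defines a ucp map on $(\cl S')^d$. Its range generates $M_2(\lambda(\bb F_2)'')$, which is not injective.

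Let $(2Y_{ij})$ correspond to a dilation of this map. Then $Y_{11}+Y_{22}=Y_{33}+Y_{44}=1$, so by positivity every $Y_{ij}$ is a contraction. Its compression $R_i^*R_j$ is isometric on the range of $R_j^*$, so $Y_{ij}$ maps this range into $H$. If $\zeta\in H$ is orthogonal to that range then $\langle Y_{jj}\zeta,\zeta\rangle=0$, and positivity gives $Y_{ij}\zeta=0$. Hence $H$ reduces the dilation. The map is maximal, and $\cl S'$ is wild by Theorem \ref{main}.
\end{proof}

\subsection{Final Remarks}
Sections 3 and 4 apply to every finite dimensional operator system $\cl T$ with the lifting property. If such a system is also exact, or has DCEP, then it is not universal, by the proof of Theorem \ref{equiv}. So all its maximal ucp maps generate injective von Neumann algebras. To conclude that $\cl T$ is C*-nuclear we used Theorem \ref{dilation}, whose proof needs the positivity of $X$ to be a single matrix inequality. We have not been able to remove this restriction.

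\begin{question}
Is every finite dimensional operator system with the lifting property either C*-nuclear or universal? In particular, is every finite dimensional exact operator system with the lifting property C*-nuclear?
\end{question}

\begin{question}
Can the tame subsystems of $M_k$ be listed? Is there an algorithm which decides whether the operator system spanned by given matrices with algebraic entries is tame?
\end{question}

\end{document}
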